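\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[text={6in,8.6in},centering]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator*{\esslim}{ess\,lim}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{den}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Subcritical fast diffusion: sharp Widder theory]{A fast diffusion equation with rough weights:\\ sharp Widder theory, extinction and smoothing\\ in the subcritical range}
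\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the non-negative very weak solutions of $\rho\,u_t=\Delta u^m$ in $\R^N\times(0,T)$ in the subcritical range $0<m\le (N-2)/N$, where solutions may be unbounded in every open set. The density $\rho$ is merely measurable. We prove that a solution is determined by its initial trace, with no assumption on its growth, energy or higher integrability. Solutions are thus in bijection with the Radon measures that vanish on sets of zero $W^{2,1/(1-m)}$-capacity. We then characterize the data whose solution vanishes in finite time, and the data whose solution is locally bounded for positive times. Both the extinction time and the time at which a singularity disappears are given, up to a factor depending only on $m$, by an explicit potential-theoretic functional of the datum. The uniqueness theorem and both characterizations appear to be new already for $\rho=1$. The main tool is a maximum principle for functions whose Laplacian and time derivative are only integrable.
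\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns non-negative solutions of the \emph{weighted fast diffusion equation} (WFDE)
\begin{equation}\label{wfde}
\rho(x)\,u_t=\Delta(u^m)\qquad\text{in } \R^N\times(0,T),
\end{equation}
where $N\ge3$ and $0<m<1$, and the associated Cauchy problem, in which $\rho\,u$ is prescribed to be a Radon measure $\mu$ at $t=0$. Solutions are understood in the sense of distributions. We are mainly interested in the \emph{subcritical range}
\begin{equation}\label{subcritical}
0<m\le m_c:=\frac{N-2}{N}.
\end{equation}
It contains the exponent $m=(N-2)/(N+2)$, for which \eqref{wfde} with $\rho=1$ is the Yamabe flow of conformally flat metrics.

\subsection{Widder theory for the classical equations (\texorpdfstring{$\rho=1$}{rho=1})}
A \emph{Widder theory} for a diffusion equation identifies a class $X$ of measures such that:
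\begin{enumerate}
\item every non-negative solution has an initial trace, which belongs to $X$;
\item every element of $X$ is the initial trace of a non-negative solution;
\item the initial trace determines the solution.
\end{enumerate}
The name comes from Widder's theorem on the heat equation \cite{Wid}. For $m>1$, the three statements are due to Aronson and Caffarelli \cite{AC}, B\'enilan, Crandall and Pierre \cite{BCP}, and Dahlberg and Kenig \cite{DK1,DK3}. For $m_c<m<1$, the class $X$ consists of all non-negative Radon measures; see \cite{HP,P2,DK2}, the monograph \cite{DasK}, and \cite{CV} for an extension to Borel measures. In all these cases solutions become locally bounded instantly, and the uniqueness proofs depend on this.

In the range \eqref{subcritical} boundedness is lost. For instance, if $m<m_c$, then
\begin{equation}\label{singular}
u(x,t)=\left(\frac{c\,(T-t)_+}{|x|^2}\right)^{\frac1{1-m}},\qquad c=2m\Big(N-\frac{2}{1-m}\Big),
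\end{equation}
is a solution which is unbounded until it vanishes identically. Br\'ezis and Friedman \cite{BF} showed that no solution starts from a Dirac mass. Pierre \cite{P2} then settled (1) and (2): the initial traces are the measures that vanish on sets of zero $W^{2,1/(1-m)}$-capacity.

To our knowledge, (3) has remained open. Herrero and Pierre \cite{HP} proved uniqueness for data in $L^1_\loc$, among solutions with $u_t\in L^1_\loc$. Grillo, Muratori and Punzo \cite{GMP} treated non-negative distributional solutions, under an $L^2_\loc$ assumption. We know of no result for measure data, nor for $L^1_\loc$ data without a further hypothesis on the solution.

\subsection{Widder theory for the WFDE with rough weights: our results}
Our starting point is the work of Grillo, Muratori, Petitt and Simonov \cite{GMPS}. Together with \cite{MP}, it establishes (1)--(3) for $m>1$ and for every measurable weight such that
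\begin{equation}\label{weight}
\underline C\,(1+|x|)^{-\gamma}\le\rho(x)\le\overline C\,|x|^{-\gamma}\quad\text{for a.e. }x\in\R^N,\qquad \gamma\in[0,2),
\end{equation}
with positive constants $\underline C,\overline C$. There, as in \cite{DK3}, a central step is to prove that very weak solutions are locally bounded. We keep assumption \eqref{weight} and complete the program in the range where that step is false.
\begin{enumerate}
\item Every non-negative solution has an initial trace, which lies in Pierre's class (Theorem \ref{thm-trace}).
\item Every measure in that class is a trace (Theorem \ref{thm-widder}). In particular, $X$ does not depend on $\rho$.
\item Two non-negative solutions with the same trace coincide (Theorem \ref{thm-uniq}).
\end{enumerate}
The first two items extend \cite{HP,P2} to rough weights. The third is our main result.

As in Pierre's uniqueness proof for the porous medium equation \cite{P1}, we work with the function $W=\int_0^tu^m\,ds$ and compare one solution with a time translate of the other. The difference $Z$ of two such functions satisfies $Z_t\,\Delta Z\ge0$ a.e. The usual energy argument, as in \cite{BCr,DK3,GMPS}, integrates this product, and for this it needs more integrability than our solutions have. We use instead the energy of a penalized least superharmonic majorant of $Z$. A bound of Lewy--Stampacchia type shows that this energy only sees $(Z_t)_+$ and $(-\Delta Z)_+$. The resulting maximum principle (Proposition \ref{maxprin}) requires just one of these two functions to be bounded. It therefore lets us place a bounded solution between two arbitrary ones.

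\subsection{Further results: extinction and smoothing}
Once solutions are labelled by measures, one wants to read their behavior from the label. Two questions are basic in the subcritical range: which solutions vanish in finite time, and which are bounded?

Let $\rho=1$, $m<m_c$ and $s_*=N(1-m)/2$. Data in $L^{s_*}$ give rise to extinction \cite{BC1}, and so do data in the Marcinkiewicz space $L^{s_*,\infty}$, while a Morrey-type bound is necessary; see \cite[Chapter 5]{V}. Data in $L^s_\loc$ with $s>s_*$ give rise to locally bounded solutions \cite{V,BV1}. We refer to \cite{BS} for power weights and to \cite{BPQ} for the fractional equation. None of these conditions is both necessary and sufficient.

We answer both questions, for every weight satisfying \eqref{weight}. Let $G$ denote the Newtonian potential.
\begin{itemize}
\item The extinction time $T(\mu)$ satisfies (Theorem \ref{thm-ext})
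\[
\K(\mu)\le T(\mu)\le\frac{2}{1-m}\,\K(\mu),\qquad
\K(\mu)=\bigg(\esssup_{\R^N}\frac{G\big(\rho\,(G\mu)^{1/m}\big)}{G\mu}\bigg)^{m}.
\]
\item The same functional, computed in small balls, gives a local smoothing estimate together with its converse (Theorem \ref{thm-smooth}). This identifies the initial traces of locally bounded solutions.
\end{itemize}
When $\rho=1$, both criteria become comparisons between $\mu$ and a capacity (Corollary \ref{cor-cap}). The second is a counterpart of the work of Topping and Yin \cite{TY} on the Ricci flow on surfaces, where the relevant measures are the non-atomic ones.

The quotient defining $\K$ is known to govern the solvability of the Lane--Emden equation $-\Delta\Phi=\rho\,\Phi^{1/m}+\lambda\mu$ for small $\lambda$, see \cite{AP,BCa,KV}. Its relation with capacity is due to Maz'ya and Verbitsky \cite{MV}. Our contribution is the link with \eqref{wfde}.

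\section{Preliminary material and statement of the main results}

Throughout, $N\ge3$, $0<m<1$, and $\rho$ satisfies \eqref{weight}. All measures and all solutions are non-negative.

\subsection{Notation and auxiliary definitions}
We use the conjugate exponents
\[
q=\frac1m,\qquad p=\frac1{1-m}.
\]
Note that $pm=p-1$, that $(p-1)(q-1)=1$, and that \eqref{subcritical} is equivalent to $2p\le N$. The symbol $L^s_\rho$ denotes Lebesgue spaces with respect to $\rho\,dx$ or $\rho\,dxdt$.

The letter $D$ always stands for an open ball or for $\R^N$. The operator $G_D$ is the Green operator of $-\Delta$ in $D$, with zero Dirichlet data if $D$ is a ball, and $G=G_{\R^N}$. For a ball $B$ of radius $r$ we put
\[
\rho_B=\essinf_B\rho>0,\qquad \omega_B=\norm{G_B\rho}_{L^\infty(B)}\le C\,r^{2-\gamma}.
\]
Since $\rho\in L^s_\loc$ for some $s>N/2$, the function $G_B\rho$ is continuous in $\overline B$ and vanishes on $\partial B$.

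\begin{den}[Very weak solutions and traces]
A \emph{solution} in $D\times(0,T)$ is a function $0\le u\in L^1_{\rho,\loc}(D\times(0,T))$ such that
\[
\iint\left(u\,\psi_t\,\rho+u^m\Delta\psi\right)dxdt=0\qquad\forall\psi\in C_c^\infty(D\times(0,T)).
\]
A Radon measure $\mu$ in $D$ is its \emph{initial trace} if
\[
\esslim_{t\to0}\int u(t)\,\varphi\,\rho\,dx=\int\varphi\,d\mu\qquad\forall\varphi\in C_c(D).
\]
\end{den}

\begin{den}[Capacities and diffuse measures]
For a compact set $K\subset\R^N$, let
\[
C_{2,p}(K)=\inf\big\{\norm{\phi}_{W^{2,p}}^p:\ \phi\in C_c^\infty(\R^N),\ 0\le\phi\le1,\ \phi=1\text{ near }K\big\}.
\]
If $2p<N$, we define $\capa(K)$ in the same way, with $\|D^2\phi\|_{L^p}^p$ in place of $\norm{\phi}^p_{W^{2,p}}$. We let $X$ be the set of Radon measures $\mu$ in $\R^N$ such that $\mu(K)=0$ whenever $C_{2,p}(K)=0$.
\end{den}

These capacities are equivalent to the Bessel and Riesz capacities of order $(2,p)$, respectively. Points have zero capacity if and only if $2p\le N$. For these facts see \cite{AH}.

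\begin{den}[The functional $\K$]
For a Radon measure $\mu$, let $\K_D(\mu)$ be the infimum of $\kappa^m$ over all $\kappa>0$ such that
\[
G_D\big(\rho\,(G_D\mu)^q\big)\le\kappa\,G_D\mu<+\infty\qquad\text{a.e. in }D.
\]
If there is no such $\kappa$, we set $\K_D(\mu)=+\infty$. We write $\K=\K_{\R^N}$.
\end{den}

\subsection{Initial traces, existence and uniqueness}

\begin{thm}[Initial traces]\label{thm-trace}
Let $0<m<1$. Every solution $u$ in $\R^N\times(0,T)$ has a unique initial trace $\mu$, and $\mu\in X$. Moreover, if $B$ is a ball, $\phi\in C_c^\infty(B)$ and $0\le\phi\le1$, then for a.e. $t\in(0,T)$
\begin{equation}\label{mass}
\left|\Big(\int u(t)\,\phi^{2p}\rho\,dx\Big)^{1-m}-\Big(\int\phi^{2p}\,d\mu\Big)^{1-m}\right|\le C\,t\,\rho_B^{-m}\,\|D^2\phi\|_{L^p},
\end{equation}
where $C$ depends only on $N$ and $m$.
\end{thm}

\begin{thm}[Uniqueness]\label{thm-uniq}
Let $0<m<1$. Two solutions in $\R^N\times(0,T)$ with the same initial trace coincide a.e.
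\end{thm}

\begin{thm}[Widder theory]\label{thm-widder}
Let $0<m\le m_c$. Every $\mu\in X$ is the initial trace of a solution $u$ in $\R^N\times(0,+\infty)$. Hence, for each $T\in(0,+\infty]$, the trace map is a bijection from the set of solutions in $\R^N\times(0,T)$ onto $X$. This bijection preserves order. Each solution has a version in $C((0,+\infty);L^1_{\rho,\loc}(\R^N))$, and $t\mapsto t^{-p}u(t)$ is non-increasing.
\end{thm}

From now on we use the continuous version.

\subsection{Extinction and local smoothing}
Let $u$ be the solution with trace $\mu$. Its \emph{extinction time} and its \emph{regularization time at} $x$ are
\begin{gather*}
T(\mu)=\inf\{t>0:\ u(t)=0\},\\
T_*(\mu,x)=\inf\{t>0:\ u(t)\text{ is bounded in a neighborhood of }x\},
\end{gather*}
with $\inf\emptyset=+\infty$. Since $t^{-p}u$ is non-increasing, each of these two properties persists once it holds.

\begin{thm}[Extinction]\label{thm-ext}
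Let $0<m\le m_c$ and $\mu\in X$. Then
\[
\K(\mu)\le T(\mu)\le2p\,\K(\mu).
\]
In particular, the solution vanishes in finite time if and only if $\K(\mu)<+\infty$.
\end{thm}

\begin{thm}[Local smoothing and its converse]\label{thm-smooth}
Let $0<m\le m_c$, let $u$ be the solution with trace $\mu\in X$, and let $B=B_r(x)$ and $t>0$.
\begin{enumerate}[\rm(i)]
\item If $t\ge4p\,\K_B(\mu)$, then, with $C$ depending only on $N$ and $m$,
\[
\norm{u(t)}_{L^\infty(B_{r/2}(x))}\le C\Big(\frac{t}{\rho_B\,r^2}\Big)^{p}.
\]
\item Conversely, it always holds that
\[
\K_B(\mu)\le t+2p\,\omega_B\norm{u(t)}^{1-m}_{L^\infty(B)}.
\]
\item For every $x\in\R^N$,
\[
\limsup_{r\to0}\K_{B_r(x)}(\mu)\le T_*(\mu,x)\le2p\,\liminf_{r\to0}\K_{B_r(x)}(\mu).
\]
Thus $u\in L^\infty_\loc(\R^N\times(0,+\infty))$ if and only if $\K_{B_r(x)}(\mu)\to0$ as $r\to0$ for every $x$.
\end{enumerate}
\end{thm}

The next result covers the classical equation. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$, allowing both sides to be infinite, and we read $0/0$ as $0$. For a ball $B$, put
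\[
[\mu]_B=\sup_{K\subset B\text{ compact}}\frac{\mu(K)}{C_{2,p}(K)}.
\]

\begin{cor}[Capacitary criteria]\label{cor-cap}
Let $0<m\le m_c$, $\gamma=0$ and $\mu\in X$. The following statements hold, with constants depending only on $N,m,\underline C,\overline C$.
\begin{enumerate}[\rm(i)]
\item If $m<m_c$, then
\[
T(\mu)\asymp\sup_{K\text{ compact}}\Big(\frac{\mu(K)}{\capa(K)}\Big)^{1-m}.
\]
\item If $r\le1$ and $t>C\,[\mu]_{B_r(x)}^{1-m}$, then $u(t)\le C\,(t/r^2)^p$ in $B_{r/2}(x)$.
\item For every $x\in\R^N$,
\[
T_*(\mu,x)\asymp\lim_{r\to0}\,[\mu]_{B_r(x)}^{1-m}.
\]
Thus the locally bounded solutions are in bijection with the measures for which this limit is zero at every point.
\end{enumerate}
\end{cor}

\begin{rem}[On the range $m>m_c$]
In the proofs of Theorems \ref{thm-widder}--\ref{thm-smooth}, the restriction $m\le m_c$ serves only to ensure that $\mu(\{0\})=0$. If $m>m_c$, then $X$ contains all Radon measures. Existence and the above estimates for $T(\mu)$ and $\K_B(\mu)$ still hold if $\mu(\{0\})=0$, and for every $\mu$ if $\rho$ is bounded near the origin. We do not determine which singular weights allow an atom at the origin in that range.
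\end{rem}

\subsection{Discussion of optimality and comparison to known results}
In this subsection $\rho=1$ and $m<m_c$.

\subsubsection{The constants}
If $u_0$ is the initial datum of \eqref{singular}, then $Gu_0=(T/p)\,u_0^m$. Hence $\K(u_0)=T/p$, and the upper bound in Theorem \ref{thm-ext} is sharp up to the factor $2$.

\subsubsection{Marcinkiewicz and Morrey spaces}
We have $|K|^{1-2p/N}\le C\capa(K)$ and $\capa(\overline B_r)=c\,r^{N-2p}$. So Corollary \ref{cor-cap}(i) contains both the sufficient condition $u_0\in L^{s_*,\infty}$ and the necessary condition $\mu(B_r(x))\le Cr^{N-2p}$. Neither condition is exact.

On the one hand, surface measure on a sphere has finite $\K$, because its potential is bounded and $(N-2)q>N$. On the other hand, an Ahlfors regular compact set of dimension $N-2p$ has zero capacity \cite[Section 5.1]{AH}. Its Hausdorff measure satisfies the Morrey bound, but it is not an initial trace. The mollifications of this measure satisfy the Morrey bound uniformly, while their extinction times tend to infinity by Corollary \ref{cor-cap}(i).

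\subsubsection{Smoothing}
If $u_0\in L^s$ with $s>s_*$, then $[u_0]_{B_r(x)}\le C\norm{u_0}_{L^s}r^{2p-N/s}$. Choosing the largest admissible $r$ in Corollary \ref{cor-cap}(ii), and rescaling, gives the classical $L^s\to L^\infty$ estimate.

At the other extreme, let $u_0\in L^1$ have singularities of the form $|x-x_i|^{-\lambda}$, with $2p<\lambda<N$, at a dense set of points $x_i$. Then $T_*(u_0,x_i)=+\infty$ for all $i$. The solution is unbounded in every open set at every time, and it is still covered by Theorem \ref{thm-uniq}.

\subsection{Organization of the paper}
Section \ref{sec-trace} deals with initial traces. Section \ref{sec-uniq} contains the maximum principle and the proofs of Theorems \ref{thm-uniq} and \ref{thm-widder}. The results on extinction and smoothing are proved in Section \ref{sec-ext}.

\section{Initial traces: proofs}\label{sec-trace}

The following lemma is the weighted form of the mass estimate in \cite{HP,P2}.

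\begin{lem}\label{lem-dual}
Let $u$ be a solution in $D\times(0,T)$. Then $u\in L^\infty((0,S);L^1_{\rho,\loc}(D))$ for every finite $S\le T$. It has a unique initial trace $\mu$, and \eqref{mass} holds for all balls $B\subset D$. The function $W(t)=\int_0^tu^m\,ds$ belongs to $L^q_{\rho,\loc}(D)$ and satisfies
\begin{equation}\label{dual}
\rho\,u(t)-\Delta W(t)=\mu\qquad\text{in }\mathcal D'(D),\ \text{for a.e. }t\in(0,T).
\end{equation}
Conversely, a function $0\le u\in L^1_{\rho,\loc}(D\times[0,T))$ that satisfies \eqref{dual} is a solution with trace $\mu$.
\end{lem}

\begin{proof}
Let $\zeta=\phi^{2p}\in C^2_c(B)$. The function $M(t)=\int u(t)\,\zeta\rho\,dx$ has a locally absolutely continuous version, with $M'=\int u^m\Delta\zeta\,dx$. Since $2p-2=2pm$, we have
\[
|\Delta\zeta|\le C\zeta^m\big(|\Delta\phi|+|\nabla\phi|^2\big).
\]
We use H\"older's inequality and the Gagliardo--Nirenberg inequality
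\begin{equation}\label{GN}
\norm{\nabla\phi}_{L^{2p}}^2\le C\norm{\phi}_{L^\infty}\|D^2\phi\|_{L^p}
\end{equation}
to obtain $|M'|\le CM^m\rho_B^{-m}\|D^2\phi\|_{L^p}$. Thus $M^{1-m}$ is Lipschitz on $(0,T)$, with constant $C\rho_B^{-m}\|D^2\phi\|_{L^p}$. This gives the local bounds on $u$ and on $W$. Also, $W(t)\to0$ in $L^1_\loc$ as $t\to0$.

By the equation, the distribution $\rho u(t)-\Delta W(t)$ is the same for a.e. $t$. Call it $\mu$. It is the limit of $\rho u(t)\ge0$ as $t\to0$, so it is a Radon measure. The local mass bounds extend this convergence to test functions in $C_c(D)$. The Lipschitz bound on $M^{1-m}$ now yields \eqref{mass}. The converse follows by differentiating \eqref{dual} in time and by letting $t\to0$ in it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-trace}]
Only the inclusion $\mu\in X$ remains to be shown. Let $C_{2,p}(K)=0$. Take functions $\phi_j$, admissible for $C_{2,p}(K)$, with $\phi_j\to0$ in $W^{2,p}$ and a.e. After multiplication by a fixed cutoff, they are supported in a fixed ball. At a time $t$ for which \eqref{dual} holds,
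\[
\mu(K)\le\int u(t)\,\phi_j\,\rho\,dx-\int W(t)\,\Delta\phi_j\,dx .
\]
The first term tends to zero by dominated convergence. The second does too, because $W(t)\in L^q_\loc$.
\end{proof}

\section{Existence and uniqueness: proofs}\label{sec-uniq}

\subsection{A maximum principle for rough potentials}
We need two standard tools. The first is Kato's inequality \cite{Br}: if $Y,F\in L^1_\loc$ and $-\Delta Y\le F$, then $-\Delta Y_+\le F\chi_{\{Y>0\}}$.

The second is the resolvent $J_\eps$ of the Dirichlet form $\int_B|\nabla y|^2dx$, with domain $H^1_0(B)$, in $L^2_\rho(B)$. It is symmetric and positivity preserving, and it extends to a contraction on $L^1_\rho(B)$. For $f\in L^1_\rho(B)$ we have
\[
-\eps\Delta J_\eps f=\rho\,(f-J_\eps f)\quad\text{in }\mathcal D'(B),\qquad J_\eps f\to f\quad\text{in }L^1_\rho(B)\text{ as }\eps\to0.
\]

\begin{pro}[Maximum principle]\label{maxprin}
Let $B$ be a ball and $0<S<+\infty$. Let $Z\in W^{1,1}((0,S);L^1_\rho(B))$ and $0\le f\in L^1_\rho(B\times(0,S))$. Assume that:
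\begin{enumerate}[\rm(a)]
\item $Z(0)\le0$, and $Z\le C_0\,G_B\rho$ for some constant $C_0>0$;
\item $-\Delta Z(t)\le\rho f(t)$ in $\mathcal D'(B)$ for a.e. $t$;
\item $Z_t\le0$ a.e. in $\{f>0\}$;
\item at least one of the functions $f$ and $(Z_t)_+$ is bounded.
\end{enumerate}
Then $Z(t)\le0$ for all $t\in[0,S]$.
\end{pro}

\begin{proof}
\textbf{Step 1: A penalized energy.} Put $M=C_0\,\omega_B$, so that $Z\le M$. For $\eps\in(0,1]$ and $z\in L^1_\rho(B)$, define
\[
E_\eps(z)=\max_{0\le h\le M/\eps}\int_B\big(2zh-h\,G_B(\rho h)-\eps h^2\big)\rho\,dx .
\]
The form $\int_B h\,G_B(\rho h)\rho\,dx$ is non-negative and bounded on $L^2_\rho(B)$. So the functional being maximized is concave and weakly$^*$ upper semicontinuous, and the maximum is attained.

The function $E_\eps$ is Lipschitz on $L^1_\rho(B)$, and $E_\eps\ge E_1\ge0$. Moreover, $E_\eps(z)=0$ if and only if $z\le0$: if $z$ is positive on a set of positive measure, take for $h$ a small multiple of $\chi_{\{z>0\}}$.

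The optimality condition for a maximizer $h$ says that $\eps h$ is the pointwise projection of $z-G_B(\rho h)$ onto $[0,M]$. If $z\le M$, this reads
\begin{equation}\label{EL}
\eps h=\big(z-G_B(\rho h)\big)_+ .
\end{equation}

\smallskip\noindent\textbf{Step 2: A bound on the maximizer.} Fix a time $t$ at which (b) holds and $f(t)\in L^1_\rho(B)$. Let $h$ be a maximizer for $z=Z(t)$. We claim that
\begin{equation}\label{LS}
h\le J_\eps f(t).
\end{equation}
Set $Y=Z(t)-G_B(\rho h)-\eps J_\eps f(t)$. By (b),
\[
-\Delta Y\le\rho\,\big(J_\eps f(t)-h\big).
\]
On $\{Y>0\}$, formula \eqref{EL} gives $h>J_\eps f(t)$. By Kato's inequality, $Y_+$ is subharmonic. Since $0\le Y_+\le C_0G_B\rho$ and $G_B\rho$ vanishes continuously on $\partial B$, we have $Y_+=0$. Together with \eqref{EL}, this proves \eqref{LS}.

\smallskip\noindent\textbf{Step 3: Conclusion.} The function $e(t)=E_\eps(Z(t))$ is absolutely continuous, and $e(0)=0$. Let $t$ and $h$ be as in Step 2. Using $h$ as a competitor at a time $s<t$, we get
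\[
e(t)-e(s)\le2\int_B\big(Z(t)-Z(s)\big)h\,\rho\,dx .
\]
Divide by $t-s$, let $s\uparrow t$, and use \eqref{LS}. For a.e. $t$ this gives $e'(t)\le2\int_B(Z_t)_+\,J_\eps f\,\rho\,dx$. Hence, for every $t\in[0,S]$,
\[
E_1(Z(t))\le e(t)\le2\int_0^S\!\!\int_B(Z_t)_+\,J_\eps f\,\rho\,dxds .
\]
As $\eps\to0$, the right-hand side tends to $2\iint(Z_t)_+f\rho\,dxds$. If $(Z_t)_+$ is bounded, this follows from $J_\eps f\to f$ in $L^1_\rho(B\times(0,S))$. If $f$ is bounded, first move $J_\eps$ onto $(Z_t)_+$ by symmetry. The limit is zero by (c). Therefore $E_1(Z(t))=0$, that is, $Z(t)\le0$.
\end{proof}

A barrier of Keller--Osserman type removes the boundary condition.

\begin{lem}[Localization]\label{local}
Let $B=B_r(x_0)$ and $0<S<+\infty$. Let $u\in L^1_\rho(B\times(0,S))$ and $v\in L^\infty(B\times(0,S))$ be non-negative. Let $Y_0\in L^1_\rho(B)$ with $Y_0\le0$, and set
\[
Y(t)=Y_0+\int_0^t(u^m-v^m)\,ds .
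\]
If $-\Delta Y(t)\le\rho\,(v(t)-u(t))$ in $\mathcal D'(B)$ for a.e. $t$, then
\[
Y(t)\le C\,t^p\,(\rho_B\,r^2)^{1-p}\qquad\text{in }B_{r/2}(x_0),\ \text{for all }t\in[0,S],
\]
where $C$ depends only on $N$ and $m$.
\end{lem}

\begin{proof}
Let $\sigma=3r/4$. The functions $Y(t)-\norm{v}_{L^\infty}G_B\rho$ are subharmonic and bounded in $L^1(B)$. Hence $Y\le M$ in $B_\sigma(x_0)\times[0,S]$ for some $M>0$. In $B_\sigma(x_0)$, define
\[
\Psi(x)=A\,\big(\sigma^2-|x-x_0|^2\big)^{-2(p-1)}.
\]
As $2(p-1)q=2(p-1)+2$, we have $\Delta\Psi\le C_1\sigma^2A^{1-q}\Psi^q$ with $C_1=C_1(N,m)$. Choose $A=(C_1\sigma^2/\rho_B)^{p-1}$. Then
\[
\Delta\Psi\le\rho\,\Psi^q\quad\text{in }B_\sigma(x_0),\qquad\Psi\le C(\rho_Br^2)^{1-p}\quad\text{in }B_{r/2}(x_0).
\]
For $\delta>0$, the function $\Theta=(t+\delta)^p\Psi$ satisfies $\Delta\Theta\le\rho\,(\Theta_t)^q$, because $(p-1)q=p$.

Take a concentric ball $B'$, with $B_{r/2}(x_0)\subset B'\Subset B_\sigma(x_0)$, such that $\delta^p\Psi>M$ near $\partial B'$. We apply Proposition \ref{maxprin} in $B'$ to
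\[
Z=Y-\Theta,\qquad f=\big(v+(\Theta_t)^q-u\big)_+ .
\]
The function $Z_+$ is bounded and vanishes near $\partial B'$, and $Z(0)\le0$, so (a) holds. Condition (b) is clear, and $f$ is bounded. Where $f>0$, the subadditivity of $s\mapsto s^m$ gives $u^m\le v^m+\Theta_t$, which is (c). Hence $Y\le\Theta$ in $B'$. Let $\delta\to0$.
\end{proof}

\subsection{Bounded solutions in balls}

\begin{lem}\label{bounded}
Let $B$ be a ball and $0\le g\in L^\infty(B)$. There is a function $v=S_B(\cdot)g$ in $C([0,+\infty);L^1_\rho(B))$ such that $0\le v\le\norm{g}_{L^\infty}$, $\norm{v(t)}_{L^1_\rho}\le\norm{g}_{L^1_\rho}$, and
\begin{equation}\label{green-id}
G_B(\rho\,v(t))+\int_0^tv^m\,ds=G_B(\rho\,g)\qquad\forall t\ge0.
\end{equation}
The function $t\mapsto t^{-p}v(t)$ is non-increasing. If $B\subset B'$ and $g\le g'$ in $B$, then $S_B(t)g\le S_{B'}(t)g'$ in $B$.
\end{lem}

\begin{proof}
This is the classical $L^1$ theory, which is not affected by the weight. For $h>0$ and $g\in L^\infty(B)$ of any sign, minimization of a strictly convex functional gives a unique solution $w\in H^1_0(B)$ of
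\[
-h\Delta w+\rho\,|w|^{q-1}w=\rho\,g .
\]
Put $R_hg=|w|^{q-1}w$. Testing with truncations shows that $\norm{R_hg}_{L^\infty}\le\norm{g}_{L^\infty}$. It also shows that $R_h$ is an order-preserving contraction in $L^1_\rho(B)$, and that $R_hg$ increases with the ball when $g\ge0$.

The maps $R_h$ are the resolvents of an accretive operator in $L^1_\rho(B)$. Its domain is dense, since it contains $|\varphi|^{q-1}\varphi$ for all $\varphi\in C_c^\infty(B)$. By the Crandall--Liggett theorem \cite{CL}, $R^n_{t/n}g$ converges in $L^1_\rho(B)$, locally uniformly in $t$, to a continuous curve $v(t)$. The bounds and the comparison property pass to the limit.

For $g\ge0$ we have $G_B(\rho R_hg)+h(R_hg)^m=G_B(\rho g)$. Summing over the time steps gives \eqref{green-id}. Finally, $S_B(t)(\lambda g)=\lambda S_B(\lambda^{m-1}t)g$. For $\lambda\ge1$ this is at least $S_B(t)g$, which is the monotonicity of $t^{-p}v$, as in \cite{BC2}.
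\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm-uniq}]
Let $u$ and $\tilde u$ have the same trace $\mu$. Let $W$ and $\widetilde W$ be the corresponding functions in Lemma \ref{lem-dual}. Fix $\tau\in(0,T)$ such that $u(\tau)\in L^1_{\rho,\loc}$ and \eqref{dual} holds for $u$ at time $\tau$. Fix also $S\in(0,T-\tau)$, a ball $B=B_R(0)$ and $k>0$. In $B$, set
\[
g=\min\{u(\tau),k\},\qquad v(t)=S_B(t)g,\qquad V(t)=\int_0^tv^m\,ds .
\]
By \eqref{green-id}, we have $-\Delta V=\rho\,(g-v)$ and $V\le k\,G_B\rho$.

\smallskip\noindent\textbf{Step 1: Comparison of $v$ with $u$.} Let $Z(t)=V(t)-W(\tau+t)+W(\tau)$. Then $Z(0)=0$ and $Z\le V\le k\,G_B\rho$. By \eqref{dual},
\[
-\Delta Z=\rho\,\big(g-u(\tau)\big)+\rho\,\big(u(\tau+t)-v(t)\big)\le\rho f,\qquad f=\big(u(\tau+t)-v(t)\big)_+ .
\]
The derivative $Z_t=v^m(t)-u^m(\tau+t)$ is at most $k^m$, and it is negative where $f>0$. Proposition \ref{maxprin} gives
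\begin{equation}\label{step1}
V(t)+W(\tau)\le W(\tau+t)\qquad\text{in }B,\ \text{for }t\in[0,S].
\end{equation}

\smallskip\noindent\textbf{Step 2: Comparison of $\tilde u$ with $v$.} Let $F_k=G_B\big(\rho\,(u(\tau)-g)\big)\ge0$. By the symmetry of $G_B$,
\[
\norm{F_k}_{L^1_\rho(B)}\le\omega_B\norm{(u(\tau)-k)_+}_{L^1_\rho(B)}\longrightarrow0\qquad\text{as }k\to\infty.
\]
Put $Y(t)=\widetilde W(t)-V(t)-W(\tau)-F_k$. Then $Y(0)\le0$ and $Y_t=\tilde u^m-v^m$. The measure $\mu$ cancels in the Laplacian:
\[
-\Delta Y=(\mu-\rho\tilde u)-\rho\,(g-v)-\big(\mu-\rho\,u(\tau)\big)-\rho\,\big(u(\tau)-g\big)=\rho\,(v-\tilde u).
\]
Lemma \ref{local} and \eqref{step1} yield
\[
\widetilde W(t)\le W(\tau+t)+F_k+C\,t^p(\rho_BR^2)^{1-p}\qquad\text{in }B_{R/2}(0),\ \text{for }t\in[0,S].
\]

\smallskip\noindent\textbf{Step 3: Conclusion.} First let $k\to\infty$. Then let $R\to\infty$, noting that $\rho_BR^2\ge\underline C(1+R)^{-\gamma}R^2\to\infty$. Finally let $\tau\to0$. We obtain $\widetilde W(t)\le W(t)$ for every $t\in(0,T)$. By symmetry $\widetilde W=W$, and differentiation in time gives $\tilde u=u$.
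\end{proof}

\subsection{Existence}
We construct solutions in $\R^N$ and in balls at the same time. The latter will be used in Section \ref{sec-ext}.

\begin{pro}\label{construct}
Let $0<m\le m_c$ and $\mu\in X$, and let $D$ be a ball or $\R^N$. There is a solution $u_D$ in $D\times(0,+\infty)$, with trace $\mu|_D$, having the following properties.
\begin{enumerate}[\rm(a)]
\item $u_D\in C((0,+\infty);L^1_{\rho,\loc}(D))$, and $t^{-p}u_D(t)$ is non-increasing.
\item For every $t>0$ we have, with both sides possibly infinite,
\begin{equation}\label{green-mu}
G_D(\rho\,u_D(t))+\int_0^tu_D^m\,ds=G_D\mu\qquad\text{a.e. in }D.
\end{equation}
\item $u_D=\lim_k\lim_jS_{D_k}(\cdot)g_{k,j}$ a.e., for some balls $D_k\Subset D$ and bounded functions $g_{k,j}\ge0$ with $G_{D_k}(\rho g_{k,j})\le G_D\mu$.
\item If $u'$ is a solution in $\R^N\times(0,+\infty)$ with trace $\mu'\ge\mu$, then $u_D\le u'$.
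\end{enumerate}
\end{pro}

\begin{proof}
\textbf{Step 1: Approximation of the datum.} We use the following theorem \cite{FP}, \cite[Lemma 4.2]{BP}: every finite measure in $X$ is the limit of an increasing sequence of compactly supported non-negative measures in $W^{-2,q}(\R^N)$. The Newtonian potentials of such measures belong to $L^q_\loc$.

Since $2p\le N$, we have $\mu(\{0\})=0$. Split $D\setminus\{0\}$ into countably many Borel sets that are relatively compact in it, and apply the theorem to each piece. This gives measures $\mu_k\uparrow\mu|_D$, compactly supported in $D\setminus\{0\}$, with $G\mu_k\in L^q_\loc$. The function $G\mu_k$ is bounded near the origin, and $\rho$ is bounded away from the origin. Hence $G\mu_k\in L^q_{\rho,\loc}$.

Choose increasing balls $D_k\Subset D$ that exhaust $D$ and satisfy $\supp\mu_k\subset D_k$. Let $\eta_j$ be radial mollifiers. For $j$ large, depending on $k$, set
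\[
g_{k,j}=\rho^{-1}(\eta_j*\mu_k),\qquad v_{k,j}=S_{D_k}(\cdot)g_{k,j},\qquad V_{k,j}(t)=\int_0^tv_{k,j}^m\,ds .
\]
The Green function is superharmonic in each variable, so $G_{D_k}(\rho g_{k,j})\le G_{D_k}\mu_k$. By \eqref{green-id}, $V_{k,j}\le G\mu_k$. The monotonicity of $t^{-p}v_{k,j}$ gives $V_{k,j}(t)\ge(t/p)\,v_{k,j}^m(t)$. Therefore
\begin{equation}\label{dominate}
v_{k,j}(t)\le\big(p\,G\mu_k/t\big)^q\in L^1_\rho(D_k).
\end{equation}

\smallskip\noindent\textbf{Step 2: The limit $j\to\infty$.} We have $V_{k,j}(t)=G_{D_k}\big(\rho g_{k,j}-\rho v_{k,j}(t)\big)$, where the argument is bounded in $L^1(D_k)$. The operator $G_{D_k}$ is compact on $L^1(D_k)$. So, along a diagonal subsequence in $j$, $V_{k,j}(x,t)$ converges for a.e. $x$, every rational $t$ and every $k$.

For a.e. $x$, $V_{k,j}(x,\cdot)$ is a concave non-decreasing function of the variable $t^p$. Indeed, its derivative with respect to $t^p$ is $(t^{-p}v_{k,j})^m/p$. When concave functions converge, their derivatives converge outside a countable set. Hence $v_{k,j}$ converges a.e. in $D_k\times(0,+\infty)$ to some function $v_k$.

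By \eqref{dominate}, $v_{k,j}(t)\to v_k(t)$ in $L^1_\rho(D_k)$ for a.e. $t$. The functions $v_{k,j}^m$ are bounded in $L^\infty((0,+\infty);L^q_\rho(D_k))$. By Vitali's theorem, $V_{k,j}(t)\to\int_0^tv_k^m\,ds$ in $L^1(D_k)$. Passing to the limit in \eqref{green-id}, we find
\begin{equation}\label{green-k}
G_{D_k}(\rho\,v_k(t))+\int_0^tv_k^m\,ds=G_{D_k}\mu_k\qquad\text{for a.e. }t.
\end{equation}
By Lemma \ref{lem-dual}, $v_k$ is a solution in $D_k\times(0,+\infty)$ with trace $\mu_k$.

\smallskip\noindent\textbf{Step 3: The limit $k\to\infty$.} Lemma \ref{bounded} gives $v_k\le v_{k+1}$ in $D_k$. By \eqref{mass}, the sequence $v_k$ is bounded in $L^\infty((0,S);L^1_{\rho,\loc}(D))$ for every finite $S$. Its monotone limit $u_D$ therefore satisfies \eqref{dual} in $D$, and it is a solution with trace $\mu|_D$. Property (c) holds by construction, and $t^{-p}u_D$ is non-increasing.

Let $\zeta$ and $M$ be as in the proof of Lemma \ref{lem-dual}, for the solution $u_D$. For a.e. $s<t$,
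\[
\int\big|s^{-p}u_D(s)-t^{-p}u_D(t)\big|\,\zeta\rho\,dx=s^{-p}M(s)-t^{-p}M(t).
\]
Since $M$ is locally Lipschitz, (a) follows.

Monotone convergence in \eqref{green-k} gives \eqref{green-mu} for a.e. $t$. To reach an arbitrary $t>0$, approach it by such times $s\downarrow t$, and use that $s^{-p}u_D(s)\uparrow t^{-p}u_D(t)$.

\smallskip\noindent\textbf{Step 4: Comparison.} By Theorem \ref{thm-trace}, $\mu'-\mu|_D\in X$. Approximate this measure by measures $\sigma_k$ as in Step 1. Repeat the construction in $\R^N$, with the measures $\mu_k+\sigma_k$, with balls $D_k'\supset D_k$, and along a further subsequence in $j$. By Lemma \ref{bounded}, the result is a solution with trace $\mu'$ that lies above $u_D$. By Theorem \ref{thm-uniq}, it equals $u'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-widder}]
Combine Theorems \ref{thm-trace} and \ref{thm-uniq} with Proposition \ref{construct} for $D=\R^N$.
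\end{proof}

\section{Extinction and smoothing: proofs}\label{sec-ext}

In this section $0<m\le m_c$ and $\mu\in X$. We let $u$ be the solution with trace $\mu$, and we put $W(t)=\int_0^tu^m\,ds$. For $u_D$ as in Proposition \ref{construct}, set
\[
T_D=\inf\{t>0:\ u_D(t)=0\}.
\]
Thus $u_D\le u$ and $T_{\R^N}=T(\mu)$.

\subsection{Extinction}

\begin{lem}\label{ext-bounded}
Let $B$ be a ball and $0\le g\in L^\infty(B)$. Let $v\ge0$ be bounded on finite time intervals and satisfy \eqref{green-id}. Suppose that $P\in L^q_\rho(B)$ is superharmonic and that, for some $\kappa>0$,
\[
G_B(\rho g)\le P,\qquad G_B(\rho P^q)\le\kappa P\qquad\text{a.e. in }B.
\]
Then $v(t)=0$ for all $t\ge2p\,\kappa^m$.
\end{lem}

\begin{proof}
Let $A=(p-1)/\kappa$ and $\Phi=P+A\,G_B(\rho P^q)$. Then
\[
P\le\Phi\le pP,\qquad-\Delta\Phi\ge A\rho P^q .
\]
Put $T_0=2p\kappa^m$. Since $m^m(1-m)^{1-m}\ge1/2$, we have
\[
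p^2A^{-m}=p\,m^{-m}(1-m)^{m-1}\kappa^m\le T_0 .
\]
Let $\theta(t)=(1-t/T_0)^p$ and $\overline u=\theta AP^q$. Then $\theta'=-p\,\theta^m/T_0$, and so
\[
-\theta'\Phi\le p^2\theta^mP/T_0\le\overline u^{\,m}.
\]
Consider $Z(t)=G_B(\rho v(t))-\theta(t)\Phi$ for $t\in[0,T_0]$. It satisfies $Z(0)\le0$ and $Z\le C_0G_B\rho$. By \eqref{green-id},
\[
-\Delta Z\le\rho\,(v-\overline u)_+,\qquad Z_t\le\overline u^{\,m}-v^m .
\]
Proposition \ref{maxprin} applies with the bounded function $f=(v-\overline u)_+$. It gives $G_B(\rho v(T_0))\le0$. By \eqref{green-id}, $G_B(\rho v(t))$ is non-increasing in $t$, so $v(t)=0$ for $t\ge T_0$.
\end{proof}

\begin{pro}\label{ext-D}
Let $D$ be a ball or $\R^N$.
\begin{enumerate}[\rm(a)]
\item Let $P\ge G_D\mu$ be superharmonic in $D$ and finite a.e. If $G_D(\rho P^q)\le\kappa P$ a.e. for some $\kappa>0$, then $T_D\le2p\,\kappa^m$.
\item We have $\K_D(\mu)\le T_D\le2p\,\K_D(\mu)$.
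\end{enumerate}
\end{pro}

\begin{proof}
(a) Since $G_D(\rho P^q)$ is finite a.e., we have $P\in L^q_{\rho,\loc}(D)$. Also $G_{D_k}\le G_D$. So Lemma \ref{ext-bounded} applies to each approximation $S_{D_k}(\cdot)g_{k,j}$ in Proposition \ref{construct}(c). All of them vanish for $t\ge2p\kappa^m$, and so does $u_D$.

(b) The upper bound is (a) with $P=G_D\mu$. For the lower bound, let $t>T_D$ be finite. By \eqref{green-mu}, $P=G_D\mu$ equals $\int_0^tu_D^m\,ds$, so it is finite a.e. H\"older's inequality gives $P^q\le t^{q-1}\int_0^tu_D\,ds$. Using \eqref{green-mu} again,
\[
G_D(\rho P^q)\le t^{q-1}\int_0^tG_D(\rho\,u_D(s))\,ds\le t^qP .
\]
Thus $\K_D(\mu)\le t$. Let $t\downarrow T_D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-ext}]
This is Proposition \ref{ext-D}(b) with $D=\R^N$.
\end{proof}

\subsection{Smoothing}
The idea is that $u$ becomes bounded inside a ball as soon as the Dirichlet solution in that ball has vanished. As in \cite{BV2,GMPS}, we pass from time integrals to pointwise values by monotonicity in time.

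\begin{proof}[Proof of Theorem \ref{thm-smooth}]
\textbf{Step 1: The upper bound.} Apply Lemma \ref{local} with $v=0$ and $Y(t)=W(t)-G_B\mu$. This is allowed because $-\Delta Y=-\rho u$ by \eqref{dual}, and because $\norm{G_B\mu}_{L^1_\rho(B)}\le\omega_B\,\mu(B)$. We obtain
\[
W(t)\le G_B\mu+C\,t^p(\rho_Br^2)^{1-p}\qquad\text{in }B_{r/2}(x).
\]
Let $t>T_B$. From \eqref{green-mu} and $u_B\le u$ we get $G_B\mu=\int_0^{T_B}u_B^m\,ds\le W(T_B)$. Since $u^m(s)\ge(s/t)^{p-1}u^m(t)$ for $s\le t$, it follows that
\begin{equation}\label{smooth-T}
\frac{t^p-T_B^p}{p\,t^{p-1}}\,u^m(t)\le\int_{T_B}^tu^m\,ds\le C\,t^p(\rho_Br^2)^{1-p}\qquad\text{in }B_{r/2}(x).
\end{equation}
If $t\ge4p\,\K_B(\mu)$, then $t\ge2T_B$ by Proposition \ref{ext-D}(b). In this case \eqref{smooth-T} gives (i), because $(p-1)q=p$.

\smallskip\noindent\textbf{Step 2: The converse.} Let $M=\norm{u(t)}_{L^\infty(B)}$. We claim that
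\begin{equation}\label{converse}
T_B\le t+2p\,\omega_BM^{1-m}.
\end{equation}
We may assume $0<M<+\infty$. The function $v(s)=u_B(t+s)$ is at most $(1+s/t)^pM$. By \eqref{green-mu}, it satisfies \eqref{green-id} with $g=u_B(t)\le M$. The constant function $P=M\omega_B$ satisfies the hypotheses of Lemma \ref{ext-bounded} with $\kappa=M^{q-1}\omega_B^q$. This proves \eqref{converse}, and (ii) follows since $\K_B(\mu)\le T_B$.

\smallskip\noindent\textbf{Step 3: The regularization time.} By \eqref{smooth-T}, $T_*(\mu,x)\le T_{B_r(x)}$ for every $r>0$. Conversely, let $t>T_*(\mu,x)$. Then $u(t)$ is bounded near $x$, and $\omega_{B_r(x)}\to0$ as $r\to0$. So \eqref{converse} gives $\limsup_{r\to0}T_{B_r(x)}\le t$. We have obtained the exact formula
\begin{equation}\label{exact}
T_*(\mu,x)=\lim_{r\to0}T_{B_r(x)} .
\end{equation}
With Proposition \ref{ext-D}(b), this proves the inequalities in (iii). Finally, since $t^{-p}u$ is non-increasing, $u$ is locally bounded if and only if $T_*(\mu,\cdot)\equiv0$.
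\end{proof}

\subsection{The capacitary criteria}
We use the following theorem of Maz'ya and Verbitsky \cite{MV}. If $2p<N$, then for every Radon measure $\nu$
\begin{equation}\label{MV}
\esssup_{\R^N}\frac{G\big((G\nu)^q\big)}{G\nu}\asymp\Big(\sup_K\frac{\nu(K)}{\capa(K)}\Big)^{q-1},
\end{equation}
with constants depending only on $N$ and $p$. The left-hand side is read as $+\infty$ if $G\nu\equiv+\infty$. If $2p\le N$, the same equivalence holds with the Bessel potential $(1-\Delta)^{-1}$ in place of $G$ and $C_{2,p}$ in place of $\capa$.

\begin{proof}[Proof of Corollary \ref{cor-cap}]
Here $\underline C\le\rho\le\overline C$. Part (i) follows from Theorem \ref{thm-ext} and \eqref{MV}, since $(q-1)m=1-m$.

Let $B=B_r(x)$ with $r\le1$, and let $P=G(\mu|_B)\ge G_B\mu$. The Newtonian and Bessel kernels are comparable on $B\times B$. The Bessel form of \eqref{MV} therefore gives
\[
G_B(\rho P^q)\le C\,[\mu]_B^{q-1}P\qquad\text{a.e. in }B.
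\]
By Proposition \ref{ext-D}(a), $T_B\le C[\mu]_B^{1-m}$. Together with \eqref{smooth-T}, this proves (ii). Together with \eqref{exact}, it proves the upper bound for $T_*$ in (iii).

For the lower bound, let $t>T_*(\mu,x)$. Fix a smooth cutoff $0\le\xi\le1$, equal to $1$ near $x$ and supported in a ball where $u(t)$ is bounded. Let $K\subset B_r(x)$ be compact, with $\alpha=C_{2,p}(K)>0$. Since points have zero capacity, $\alpha\to0$ as $r\to0$, uniformly in $K$. The symbols $o(\cdot)$ below refer to this limit.

Choose $\phi$, admissible for $C_{2,p}(K)$, with $\norm{\phi}^p_{W^{2,p}}\le2\alpha$. Let $\psi=H(\phi)$, where $H:[0,1]\to[0,1]$ is a fixed smooth function that vanishes on $[0,1/2]$ and satisfies $H(1)=1$. By \eqref{GN} and Chebyshev's inequality,
\[
\|D^2\psi\|_{L^p}\le C\alpha^{1/p},\qquad|\supp\psi|\le C\alpha .
\]
Applying the Poincar\'e inequality $\norm{w}_{L^p}\le C|\supp w|^{1/N}\norm{\nabla w}_{L^p}$ to $\psi$ and to $\nabla\psi$, we find $\norm{\psi}_{W^{1,p}}=o(\alpha^{1/p})$. Consequently,
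\[
\|D^2(\xi\psi)\|_{L^p}\le(C+o(1))\,\alpha^{1/p},\qquad\int u(t)\,(\xi\psi)^{2p}\rho\,dx=o(\alpha).
\]
For small $r$ we have $\xi\psi=1$ on $K$. Estimate \eqref{mass}, with $\xi\psi$ in place of $\phi$, now gives
\[
\mu(K)^{1-m}\le(Ct+o(1))\,\alpha^{1-m}.
\]
Sets of zero capacity carry no mass, so $\lim_{r\to0}[\mu]^{1-m}_{B_r(x)}\le Ct$. Letting $t\downarrow T_*(\mu,x)$ proves the equivalence in (iii). A measure for which this limit vanishes at every point belongs to $X$, so the last assertion follows from Theorem \ref{thm-widder}.
\end{proof}

\end{document}
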